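\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bigboxplus}{\mathop{\boxplus}}
\newcommand{\Seq}{S^d_{\rm eq}}
\newcommand{\Smr}{S^d_{\rm m.r.}}
\newcommand{\Sdc}{S^d_{\rm d.c.}}
\newcommand{\rs}{r_{\rm seq}}
\newcommand{\rp}{r_{\rm par}}

\begin{document}

\title[Exact Conversion of Classical Channel Boxes]{Exact Conversion of Classical Channel Boxes\\ with and without Adaptivity}
\author{Claude}
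\date{Autonomous unpublished manuscript}

\begin{abstract}
A channel box is a tuple of channels, one for each value of an unknown hypothesis. We determine the optimal rate at which one box of classical channels can simulate another without error, both sequentially and in parallel. This solves the exact form of the channel box transformation problem of Wang and Wilde for all pairs of classical channels, and for longer tuples under three standard support conditions. The sequential rate is the smallest ratio of R\'enyi channel divergences. The parallel rate is governed by a larger, explicit family of divergences, and it can be smaller by an arbitrarily large factor, already for two hypotheses. The sequential result comes from a Vergleichsstellensatz applied to a polynomial semiring whose distributive law encodes adaptivity. As applications, we classify the additive divergences of classical channels and prove that the R\'enyi divergence of every order has a unique additive extension to them, as Gour had shown for the Kullback--Leibler divergence.
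\end{abstract}

\maketitle

\section{Introduction}

{\it Channel boxes} describe devices whose response depends on an input chosen by the user and on a hypothesis that the user does not know. A classical box is a tuple $N=(N^{(1)},\ldots,N^{(d)})$ of stochastic maps from a finite set $X$ to a finite set $Y$. Each input $x$ selects a statistical experiment
\begin{equation}
N_x=\big(N^{(1)}(\cdot|x),\ldots,N^{(d)}(\cdot|x)\big),
\end{equation}
so a box is also a menu of experiments, as in the sequential design of experiments \cite{Chernoff}. A box $N$ is at least as informative as a box $M$ if someone who holds $N$ can imitate $M$ without knowing the hypothesis.

The {\it channel box transformation problem} of Wang and Wilde \cite{WW} asks how many uses of $M$ can be obtained per call to $N$. It has two versions. In the {\it parallel} version all inputs are chosen at once. In the {\it sequential} version each input may depend on earlier outputs. We consider exact simulation and denote the two optimal rates by $\rp(N\to M)$ and $\rs(N\to M)$.

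Wang and Wilde treated distillation and dilution, where the target or the source is a fixed unit box. They also showed that, for classical-quantum channels, the theory with vanishing error is governed by the relative entropy alone. For exact conversion between two general boxes, the case that is understood is that of a single input, which is Blackwell's comparison of experiments \cite{Blackwell} in large samples. It was solved for $d=2$ by Mu, Pomatto, Strack and Tamuz \cite{MPST}, for general $d$ by Farooq, Fritz, Haapasalo and Tomamichel \cite{FFHT}, and under weaker support conditions by Verhagen, Tomamichel and Haapasalo \cite{VTH}. Later work covers continuous outcome spaces \cite{Haapasalo}, more general sequences of experiments \cite{Vrana} and conditional majorization \cite{RHT}. To our knowledge, neither rate was known for general boxes with two or more inputs.

We determine both rates. Write $D_\alpha$ for the R\'enyi divergence and put
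\begin{equation}\label{eq:channelRenyi}
D_\alpha\big(N^{(1)}\big\|N^{(2)}\big):=\max_{x\in X}D_\alpha\big(N^{(1)}(\cdot|x)\big\|N^{(2)}(\cdot|x)\big).
\end{equation}
For $d=2$, with no assumption on the supports, we prove that
\begin{equation}\label{eq:main}
\rs(N\to M)=\inf_{\alpha\in[1/2,\infty]}\min\left\{
\frac{D_\alpha(N^{(1)}\|N^{(2)})}{D_\alpha(M^{(1)}\|M^{(2)})},\
\frac{D_\alpha(N^{(2)}\|N^{(1)})}{D_\alpha(M^{(2)}\|M^{(1)})}\right\}.
\end{equation}
Here and in the other rate formulas, a quotient is read as $\infty$ if its numerator is $\infty$ or its denominator is $0$. The maximizing input in \eqref{eq:channelRenyi} depends on $\alpha$, and a simulation has to be good at all orders at once. Formula \eqref{eq:main} says that an adaptive simulator loses nothing through this conflict. Theorem \ref{thm:seq} gives the corresponding result for any $d$.

A parallel simulator does lose. Its rate is given by the same kind of formula, but with the quantities $\max_x\int D_\theta(N_x)\,d\nu(\theta)$, where $\theta$ indexes the R\'enyi divergences and one input has to serve a whole mixture $\nu$ of them (Theorem \ref{thm:par}). Only certain mixtures occur. They contain at most one order above $1$, and the weight of that order must satisfy an explicit inequality. The ratio $\rs/\rp$ is at most $|X|$, and it can be as large as $|X|/6$ for two channels with binary outputs (Proposition \ref{pro:gap}). In contrast, Hayashi \cite{Hayashi} showed that adaptivity does not improve the Stein, Chernoff or Hoeffding exponents for discriminating two classical channels.

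These results also settle an axiomatic problem. Gour \cite{Gour} defined channel relative entropies by monotonicity under superchannels, additivity and normalization. He proved that the Kullback--Leibler divergence has exactly one such extension to classical channels, and that the extension of $D_\infty$ is also unique. This leaves the other R\'enyi orders, and the description of all solutions of the axioms. Theorem \ref{thm:all} describes all real-valued solutions under each of our support conditions. Theorem \ref{thm:unique} proves uniqueness for every $\alpha\in[0,\infty]$, without support restrictions.

Our method is the one used in \cite{FFHT,VTH}. One encodes a conversion problem in a preordered semiring, identifies its monotone homomorphisms, derivations and power universal elements, and applies a Vergleichsstellensatz of Fritz \cite{Fritz}. The new ingredient is the semiring. We adjoin to a semiring of matrices an indeterminate $Z$, which stands for a call to $N$ whose input has not yet been chosen. The distributive law $(P+Q)Z=PZ+QZ$ then says that this input may be chosen differently after different observations. For the parallel case we combine the large-sample theorems of \cite{FFHT,VTH} with a random choice of inputs in which all but one of the options have exponentially small probability.

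Section \ref{sec:background} fixes definitions and states the results that we cite. Sections \ref{sec:seq} and \ref{sec:par} treat the sequential and the parallel case. The rate formulas and the axiomatic results are derived in Section \ref{sec:app}.

\section{Background}\label{sec:background}

\subsection{Basic definitions}

Fix $d\geq2$ and let $[d]=\{1,\ldots,d\}$. Our matrices $P=(p^{(1)},\ldots,p^{(d)})$ have $d$ columns, finitely many rows $p_i$ and non-negative entries. We identify matrices that differ by zero rows or by the order of the rows. An {\it experiment} is a matrix whose columns are probability vectors. We write $P\succeq Q$ if $Q=TP$ for a stochastic matrix $T$.

The sum $P\boxplus Q$ stacks two matrices, and the product $P\boxtimes Q$ is the columnwise Kronecker product. The unit $1$ is the single row $(1,\ldots,1)$. A {\it mixture} of experiments $P_j$ is an experiment $\bigboxplus_j w_jP_j$, where $w$ is a probability vector. The index $j$ is thus part of the outcome of a mixture.

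For a probability vector $w$ and a real vector $a$, the {\it exponential mean} is
\begin{equation}
E_\kappa(w;a):=\frac1\kappa\log\sum_jw_je^{\kappa a_j},\qquad\kappa\in[-1,\infty].
\end{equation}
At $\kappa=0$ it is $\sum_jw_ja_j$, and at $\kappa=\infty$ it is $\max_{j\in\supp w}a_j$. It is continuous in $(\kappa,a)$ and non-decreasing in $\kappa$. The R\'enyi divergence is
\begin{equation}
D_\alpha(p\|q)=\frac{1}{\alpha-1}\log\sum_{i\in\supp p}p_i^\alpha q_i^{1-\alpha},
\end{equation}
extended by limits to $\alpha\in\{0,1,\infty\}$. For $\alpha<1$ it is finite exactly when the supports intersect, and for $\alpha\geq1$ exactly when $\supp p\subseteq\supp q$. Moreover,
\begin{equation}\label{eq:skew}
D_\alpha(q\|p)=\frac{\alpha}{1-\alpha}D_{1-\alpha}(p\|q),\qquad0<\alpha<1.
\end{equation}

\subsection{Simulation of boxes}

Throughout, $N$ is a box with input set $X$ and $M$ is a box with input set $X'$. We regard an experiment as a box with one input. The tensor product of boxes is given by $(N\otimes M)_{(x,x')}=N_x\boxtimes M_{x'}$.

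We write $N\succeq M$ if a classical superchannel maps $N^{(k)}$ to $M^{(k)}$ for all $k$. Such a superchannel receives $x'$, draws an input $x$, and processes the output of $N$ with knowledge of $x$ and $x'$. Hence $N\succeq M$ means that for every $x'$ there is a mixture with $\bigboxplus_x\lambda_xN_x\succeq M_{x'}$.

An {\it $n$-call procedure} is a randomized algorithm that does not depend on the hypothesis $k$ and calls the channel $N^{(k)}$ at most $n$ times. Its inputs may depend on earlier outputs, and it returns a result in a finite set. It {\it produces} the experiment whose $k$-th column is the law of the result under hypothesis $k$.

\begin{definition}
We say that $n$ calls to $N$ simulate $m$ uses of $M$ {\it in parallel} if $N^{\otimes n}\succeq M^{\otimes m}$. They do so {\it sequentially} if there is a randomized algorithm, independent of $k$ and calling $N^{(k)}$ at most $n$ times in total, with the following property. It receives inputs $x'_1,\ldots,x'_m$ one at a time, and answers each before receiving the next. For every $k$, given the previous inputs and answers, its $j$-th answer has law $M^{(k)}(\cdot|x'_j)$.

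The rates $\rp(N\to M)$ and $\rs(N\to M)$ are the suprema of those $r\geq0$ for which $n$ calls simulate $\lfloor rn\rfloor$ uses, in the respective sense, for all sufficiently large $n$.
\end{definition}

In both cases it is enough to simulate each input of the target separately.

\begin{lemma}\label{lem:buffer}
Let $a,b\in\N$. If each $M_{x'}^{\boxtimes b}$ is produced by an $a$-call procedure, then $n$ calls simulate $m$ uses of $M$ sequentially whenever $n\geq a(m/b+|X'|)$. If $N^{\otimes a}\succeq M_{x'}^{\boxtimes b}$ for each $x'$, the same holds in parallel.
\end{lemma}

\begin{proof}
Keep a queue for each $x'$, initially empty. Answer a request $x'$ by removing the first element of its queue. If that queue is empty, first fill it with $b$ samples at the cost of $a$ calls. Under each hypothesis, the samples in the queues have the correct laws and are independent of each other and of the earlier answers. The number of refills is at most $m/b+|X'|$. In the parallel case the required refills are known in advance, so all calls can be made at once.
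\end{proof}

\subsection{Earlier results}\label{sec:earlier}

We use the three classes of matrices studied in \cite{FFHT,VTH}. Each contains the zero matrix, and all its other members have at least one strictly positive row. Each class comes with a family of divergences $D_\theta$, $\theta\in\Theta$, defined on its experiments. We attach to each $\theta$ a number $\kappa(\theta)\in[-1,\infty]$.

\begin{enumerate}[(1)]
\item In the {\it equal support} class $\Seq$, all columns have the same support. The divergences are
\begin{equation}
D_\alpha\Big(p^{(k)}\,\Big\|\,\prod_{\ell\neq k}\big(p^{(\ell)}\big)^{\gamma_\ell}\Big),\qquad\kappa=\alpha-1.
\end{equation}
Here $k\in[d]$, $\alpha\in[1/d,\infty]$, $\gamma$ is a probability vector on $[d]\setminus\{k\}$, and the product is taken entrywise.

\item In the {\it minimal restrictions} class $\Smr$, there is no further condition. The divergences are
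\begin{equation}\label{eq:H}
-\log\sum_{i\in\bigcap_{k\in C}\supp p^{(k)}}\ \prod_{k\in C}\big(p^{(k)}_i\big)^{\gamma_k},\qquad\kappa=-1.
\end{equation}
Here $C\subseteq[d]$, $|C|\geq2$, and $\gamma$ is a probability vector on $C$.

\item In the {\it dominating column} class $\Sdc$, we require $\supp p^{(k)}\subseteq\supp p^{(d)}$ for all $k$. The divergences are $D_\alpha(p^{(k)}\|p^{(d)})$ with $k<d$, $\alpha\in[0,\infty]$ and $\kappa=\alpha-1$, together with those in \eqref{eq:H} for which $d\in C$ and $|C|\geq3$.
\end{enumerate}

Up to positive factors and repetitions, these are the families in \cite{FFHT,VTH}. In each case $\Theta$ is a compact metrizable space, namely a finite disjoint union of products of simplices and intervals. The function $\kappa$ is continuous, and $\theta\mapsto D_\theta(P)$ is finite, non-negative and continuous. Each $D_\theta$ is additive under $\boxtimes$ and monotone under $\succeq$.

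From now on $S$ is one of the three classes and $\Theta$ is its parameter space. We say that a box $N$ is {\it in $S$} if all $N_x$ belong to $S$. We then put
\begin{equation}
D_\theta(N):=\max_{x\in X}D_\theta(N_x).
\end{equation}

\begin{theorem}[\cite{FFHT,VTH}]\label{thm:states}
Let $P,Q\in S$ be experiments with $D_\theta(P)>D_\theta(Q)$ for all $\theta\in\Theta$. Then $P^{\boxtimes\ell}\succeq Q^{\boxtimes\ell}$ for all sufficiently large $\ell$.
\end{theorem}

The next lemma records two standard properties and explains the role of $\kappa$.

\begin{lemma}\label{lem:rules}
Let $P$ and $A_i$ be experiments in $S$, and let $w$ be a probability vector. Then $\bigboxplus_iw_iA_i$ and $\bigboxplus_ip_i\boxtimes A_i$ belong to $S$, and
\begin{align}
D_\theta\Big(\bigboxplus_iw_iA_i\Big)&=E_{\kappa(\theta)}\big(w;(D_\theta(A_i))_i\big),\label{eq:mixing}\\
D_\theta\Big(\bigboxplus_ip_i\boxtimes A_i\Big)&\leq D_\theta(P)+\max_iD_\theta(A_i).\label{eq:chain}
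\end{align}
If $N$ is in $S$ and an $n$-call procedure produces $Q$, then $Q\in S$ and $D_\theta(Q)\leq nD_\theta(N)$.
\end{lemma}

\begin{proof}
Both constructions preserve inclusions between supports and the existence of a strictly positive row. So do stochastic matrices.

Suppose that $\kappa=\kappa(\theta)\notin\{0,\infty\}$. Then $D_\theta(P)=\kappa^{-1}\log\sum_i\varphi(p_i)$, where $\varphi$ is a non-negative multiplicative function of a row with $\varphi(t,\ldots,t)=t$. It follows that
\begin{equation}
D_\theta\Big(\bigboxplus_ip_i\boxtimes A_i\Big)=D_\theta(P)+E_\kappa\big(v;(D_\theta(A_i))_i\big),\qquad v_i:=\frac{\varphi(p_i)}{\sum_j\varphi(p_j)}.
\end{equation}
This gives \eqref{eq:chain}, and the choice $P=(w,\ldots,w)$ gives \eqref{eq:mixing}. The remaining parameters $\theta$ are limits of these, and both formulas pass to the limit.

For the last claim we may assume that exactly $n$ calls are made. The hypothesis enters only through the factors $N^{(k)}(y_t|x_t)$. Given the transcript of inputs and outputs so far, the law of the next input therefore does not depend on $k$. The same holds for the result given the full transcript. So each call replaces the transcript experiment $P$ by $\bigboxplus_ip_i\boxtimes A_i$, where the $A_i$ are mixtures of the $N_x$, and $Q$ is a stochastic image of the final transcript. Now apply \eqref{eq:mixing}, \eqref{eq:chain} and monotonicity.
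\end{proof}

\subsection{Preordered semirings and a Vergleichsstellensatz}

A {\it preordered semiring} is a commutative semiring with a preorder that is preserved by adding, and by multiplying with, any fixed element. Let $\sim$ be the equivalence relation generated by the preorder. An element $u\succeq1$ is {\it power universal} if $f\preceq g$ implies $g\preceq u^jf$ for some $j\in\N$. A {\it zerosumfree preordered semidomain} is a preordered semiring in which sums and products of non-zero elements are non-zero, and in which $0\preceq f\preceq0$ implies $f=0$.

Let $\mathbb K$ be $[0,\infty)$ with its usual product, with either $+$ or $\max$ as its sum, and with either the usual or the reversed order. Inequalities in these four semirings always refer to their own order. A monotone homomorphism $\Phi$ into $\mathbb K$ is {\it degenerate} if $f\preceq g$ implies $\Phi(f)=\Phi(g)$. A {\it derivation} at a real-valued homomorphism $\Phi$ is an additive real-valued map $\Delta$ with $\Delta(fg)=\Delta(f)\Phi(g)+\Phi(f)\Delta(g)$.

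\begin{theorem}[{\cite[Theorem 8.6]{Fritz}}]\label{thm:Fritz}
Let $T$ be a zerosumfree preordered semidomain with a power universal element $u$. Let $\|\cdot\|:T\to\R_{>0}^d\cup\{0\}$ be a surjective homomorphism with trivial kernel such that
\begin{equation}
f\succeq g\quad\Longrightarrow\quad\|f\|=\|g\|\quad\Longrightarrow\quad f\sim g.
\end{equation}
Let $f,g\in T$ be non-zero, with $\|f\|=\|g\|$ and $f$ power universal. Suppose that $\Psi(f)>\Psi(g)$ whenever
\begin{enumerate}[(i)]
\item $\Psi$ is a nondegenerate monotone homomorphism with trivial kernel from $T$ to one of the four semirings $\mathbb K$, or
\item $\Psi$ is a monotone derivation at a component of $\|\cdot\|$ with $\Psi(u)=1$.
\end{enumerate}
Then $f^\ell\succeq g^\ell$ for all sufficiently large $\ell$.
\end{theorem}

Each class $S$ is such a semiring under $\boxplus$, $\boxtimes$ and $\succeq$, with $\|P\|$ the vector of column sums. We need the following part of the classification in \cite[Lemma 12, Propositions 13 and 14]{FFHT} and \cite[Sections 3 and 4]{VTH}.

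\begin{proposition}[\cite{FFHT,VTH}]\label{pro:classification}
\leavevmode
\begin{enumerate}[(a)]
\item An experiment $U\in S$ is power universal if and only if $D_\theta(U)>0$ for all $\theta$. Such experiments exist.
\item Let $u\in S$ be a power universal experiment, and let $\Psi$ be a map on $S$ of type (i) or (ii) in Theorem \ref{thm:Fritz}. Then there is $\theta\in\Theta$ such that, for all experiments $P,Q\in S$, the inequality $D_\theta(P)>D_\theta(Q)$ implies $\Psi(P)>\Psi(Q)$.
\end{enumerate}
\end{proposition}

The cited papers classify derivations up to adding a derivation that depends only on $\|P\|$. Such a term vanishes at $1$, hence on all experiments, so it does not affect (b).

\section{The sequential case}\label{sec:seq}

In this section $N$ is a fixed box in $S$. We write $W\in S$ for the $\boxtimes$-product of all $N_x$, $x\in X$. An outcome $(y_x)_{x\in X}$ of $W$ consists of one independent output for every input.

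\subsection{The adaptive semiring}

Let $S[Z]$ be the semiring of polynomials $f=\sum_nP_nZ^n$ with coefficients in $S$. We write its operations as ordinary sums and products. Call $(A,B)$ a {\it basic pair} if it has one of the forms
\begin{equation}\label{eq:basic}
(P,Q)\ \text{ with }P\succeq Q\text{ in }S,\qquad(Z,N_x)\ \text{ with }x\in X,\qquad(W,Z).
\end{equation}
We preorder $S[Z]$ by the reflexive and transitive closure of the {\it steps}
\begin{equation}\label{eq:step}
h+AGZ^n\ \succeq\ h+BGZ^n,
\end{equation}
where $(A,B)$ is a basic pair, $h\in S[Z]$, $G\in S$ and $n\geq0$. Adding a polynomial to a step gives a step. Multiplying a step by a polynomial gives a chain of steps, one for each term of the polynomial. Thus $S[Z]$ is a preordered semiring, and the inclusion of $S$ is a monotone homomorphism.

The following lemma turns inequalities in $S[Z]$ into procedures.

\begin{lemma}\label{lem:sound}
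If $Q\in S$ is an experiment and $Z^n\succeq Q$ in $S[Z]$, then an $n$-call procedure produces $Q$.
\end{lemma}

\begin{proof}
A {\it plan} for $f=\sum_nP_nZ^n$ attaches an $n$-call procedure to every row $i$ of every coefficient $P_n$. All these procedures have a common set of results $z$. If the procedure attached to $(n,i)$ produces $R_{n,i}$, we say that the plan {\it yields} the matrix with entries
\begin{equation}
\sum_{n,i}(P_n)_{i,k}\,(R_{n,i})_{z,k}.
\end{equation}
Let $\mathcal O(f)$ be the set of matrices yielded by plans for $f$. This set is unaffected by zero rows and by the order of the rows.

We claim that $f\succeq g$ implies $\mathcal O(f)\supseteq\mathcal O(g)$. It suffices to consider one step \eqref{eq:step}. Given a plan for its right side, we construct a plan for its left side with the same yield. The rows coming from $h$ keep their procedures. Let $j$ run over the rows of $G$.
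\begin{itemize}
\item Let $(A,B)=(P,TP)$ with $T$ stochastic. On the row $(i,j)$ of $P\boxtimes G$, draw $i'$ with probability $T_{i',i}$. Then run the procedure attached to $(i',j)$.
\item Let $(A,B)=(Z,N_x)$. On the row $j$ we have $n+1$ calls. Spend the first on the input $x$, obtaining $y$. Then run the $n$-call procedure attached to $(y,j)$.
\item Let $(A,B)=(W,Z)$. On the row $((y_x)_x,j)$ we have $n$ calls. Run the $(n+1)$-call procedure attached to $j$, but answer its first call with $y_x$, where $x$ is the input it requests. That input is chosen without looking at $(y_x)_x$. Summing the $k$-th column of $W$ over the other coordinates leaves the weight $N^{(k)}(y_x|x)$, as for a real call.
\end{itemize}
In each case the yield is unchanged, which proves the claim.

Finally, $Q\in\mathcal O(Q)$, by the plan that returns the index of the row. The set $\mathcal O(Z^n)$ consists of the experiments produced by $n$-call procedures.
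\end{proof}

\subsection{Power universal elements}

The third basic pair in \eqref{eq:basic} bounds $Z$ from above by an element of $S$. This allows us to apply the Vergleichsstellensatz.

\begin{proposition}\label{pro:universal}
Suppose that $D_\theta(N)>0$ for all $\theta$. Then $W$ and all $Z^a$ with $a\geq1$ are power universal in $S[Z]$. With $u=W$ and $\|\sum_nP_nZ^n\|:=\sum_n\|P_n\|$, the semiring $S[Z]$ satisfies the assumptions on $T$ in Theorem \ref{thm:Fritz}.
\end{proposition}

\begin{proof}
The map $\|\cdot\|$ is a homomorphism onto $\R_{>0}^d\cup\{0\}$ with trivial kernel. It takes equal values on the two members of a basic pair, so $f\succeq g$ implies $\|f\|=\|g\|$. These facts also show that $S[Z]$ is a zerosumfree preordered semidomain.

We have $1\preceq N_x\preceq Z\preceq W$. Regarding $\|f\|$ as a matrix with one row, we obtain
\begin{equation}\label{eq:sandwich}
\|f\|\preceq f(1)\preceq f\preceq f(W),
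\end{equation}
where $f(1),f(W)\in S$ are obtained by substituting for $Z$. In particular, $\|f\|=\|g\|$ implies $f\sim g$.

Since $D_\theta(W)\geq D_\theta(N)>0$, the experiment $W$ is power universal in $S$ by Proposition \ref{pro:classification}(a). Let $f\preceq g$ in $S[Z]$. In $S$ we have $\|g\|\preceq g(W)$, so $g(W)\preceq W^j\|g\|$ for some $j$. By \eqref{eq:sandwich},
\begin{equation}
g\preceq g(W)\preceq W^j\|g\|=W^j\|f\|\preceq W^jf.
\end{equation}
Thus $W$ is power universal in $S[Z]$. So is $Z^a$, because $Z^a\succeq1$ and $(Z^a)^{|X|}\succeq W$.
\end{proof}

\subsection{Monotone homomorphisms and derivations}

Each map in Theorem \ref{thm:Fritz} corresponds to one parameter $\theta$. It can therefore be tested with the input that is best for that parameter.

\begin{proposition}\label{pro:homs}
Let $Q\in S$ be an experiment and $a\in\N$. Suppose that $aD_\theta(N)>D_\theta(Q)$ for all $\theta$. Then $\Psi(Z^a)>\Psi(Q)$ for every map $\Psi$ on $S[Z]$ of type (i) or (ii) in Theorem \ref{thm:Fritz}, with $u=W$.
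\end{proposition}

\begin{proof}
The hypothesis gives $D_\theta(N)>0$, so Proposition \ref{pro:universal} applies. We claim that the restriction of $\Psi$ to $S$ has the same type as $\Psi$. For derivations this is clear. For homomorphisms only nondegeneracy needs proof. If the restriction were degenerate, then $\Psi(W)=\Psi(1)=1$. Any $f\preceq g$ in $S[Z]$ satisfies $f\preceq g\preceq W^jf$ for some $j$, so we would have $\Psi(f)=\Psi(g)$. Then $\Psi$ itself would be degenerate.

Let $\theta$ be the parameter that Proposition \ref{pro:classification}(b) assigns to the restriction. Choose $x$ with $D_\theta(N_x)=D_\theta(N)$. Then $D_\theta(N_x^{\boxtimes a})>D_\theta(Q)$ and $Z^a\succeq N_x^{\boxtimes a}$. Hence $\Psi(Z^a)\geq\Psi(N_x^{\boxtimes a})>\Psi(Q)$.
\end{proof}

\subsection{Results: sequential simulation}

\begin{theorem}\label{thm:seq}
Let $N$ and $M$ be boxes in $S$, and let $r>0$. If
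\begin{equation}
D_\theta(N)>rD_\theta(M)\qquad\forall\theta\in\Theta,
\end{equation}
then $n$ calls to $N$ simulate $\lfloor rn\rfloor$ uses of $M$ sequentially for all sufficiently large $n$. Conversely, if $n$ calls simulate $m$ uses sequentially, then $nD_\theta(N)\geq mD_\theta(M)$ for all $\theta$.
\end{theorem}

\begin{proof}
By compactness of $\Theta$, there are $a,b\in\N$ with $b/a>r$ and $aD_\theta(N)>bD_\theta(M)$ for all $\theta$. For each $x'$, Propositions \ref{pro:universal} and \ref{pro:homs} allow us to apply Theorem \ref{thm:Fritz} to $f=Z^a$ and $g=M_{x'}^{\boxtimes b}$. As $X'$ is finite, there is one $\ell$ with
\begin{equation}
Z^{a\ell}\succeq M_{x'}^{\boxtimes b\ell}\qquad\forall x'\in X'.
\end{equation}
By Lemmas \ref{lem:sound} and \ref{lem:buffer}, $\lfloor rn\rfloor$ uses of $M$ can be simulated with at most $(a/b)rn+a\ell|X'|$ calls. This number is below $n$ for large $n$.

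For the converse, give the simulator the same input $x'$ in every round. This is an $n$-call procedure that produces $M_{x'}^{\boxtimes m}$. Apply Lemma \ref{lem:rules} and maximize over $x'$.
\end{proof}

The converse uses only constant input sequences. An adaptive simulator therefore gains nothing in rate from learning all of $x'_1,\ldots,x'_m$ in advance.

\section{The parallel case}\label{sec:par}

\subsection{Monotone quantities}

For a finite positive Borel measure $\nu$ on $\Theta$ and a box $N$ in $S$, define
\begin{equation}
D_\nu(N):=\max_{x\in X}\int_\Theta D_\theta(N_x)\,d\nu(\theta).
\end{equation}
This quantity is additive under tensor products and weakly continuous in $\nu$. It need not be monotone, since a superchannel can randomize the input. Put $\Theta_-:=\{\theta\,|\,\kappa(\theta)\leq0\}$, a non-empty compact set.

\begin{definition}\label{def:admissible}
A non-zero measure $\nu$ is {\it admissible} if either
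\begin{enumerate}[(i)]
\item $\nu$ is supported on $\Theta_-$, or
\item $\nu=t\delta_{\theta_0}+\nu'$, where $t>0$, $\kappa(\theta_0)>0$, the measure $\nu'\geq0$ is supported on $\Theta_-$, and
\begin{equation}\label{eq:admissible}
\int_{\Theta_-}\frac{d\nu'(\theta)}{|\kappa(\theta)|}\leq\frac{t}{\kappa(\theta_0)}.
\end{equation}
\end{enumerate}
Here $1/0=\infty$ and $1/\infty=0$. We denote by $\A$ the set of admissible probability measures, with the weak topology.
\end{definition}

Admissibility is invariant under scaling, and all point masses are admissible. Conditions of this kind, with at most one exceptional summand, go back to the work of Debreu and Koopmans on quasiconvex sums \cite{DK}. Constrained mixtures of R\'enyi orders also arise in the classification of conditional entropies \cite{RHT}.

\begin{lemma}\label{lem:compact}
The set $\A$ is compact.
\end{lemma}

\begin{proof}
It suffices to show that a weak limit $\nu$ of measures $\nu_j\in\A$ is admissible. If infinitely many $\nu_j$ are of type (i), so is $\nu$. Otherwise we pass to a subsequence on which $\nu_j=t_j\delta_{\theta_j}+\nu'_j$, with $t_j\to t$, $\theta_j\to\theta_0$ and $\nu'_j\to\nu'$. If $t=0$ or $\kappa(\theta_0)=0$, then $\nu$ is of type (i). In the remaining case \eqref{eq:admissible} passes to the limit, because $1/|\kappa|$ is non-negative and lower semicontinuous on $\Theta_-$.
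\end{proof}

\begin{proposition}\label{pro:monotone}
Let $N\succeq M$ be boxes in $S$. Then $D_\nu(N)\geq D_\nu(M)$ for every admissible $\nu$.
\end{proposition}

\begin{proof}
Each $D_\theta$ is monotone on experiments. It is therefore enough to show that $D_\nu(R)\leq D_\nu(N)$ for every mixture $R=\bigboxplus_x\lambda_xN_x$. We use \eqref{eq:mixing}.

In case (i), integrate the inequality $D_\theta(R)\leq\sum_x\lambda_xD_\theta(N_x)$, which holds on $\Theta_-$. In case (ii), write $\kappa_0=\kappa(\theta_0)$. If $\kappa_0=\infty$, then $\nu'=0$ and the claim is immediate. Otherwise let $\tilde\lambda$ be the probability vector proportional to $\lambda_x\exp(\kappa_0D_{\theta_0}(N_x))$, and put $I=D_1(\tilde\lambda\|\lambda)\geq0$. Then
\begin{align}
D_{\theta_0}(R)&=\sum_x\tilde\lambda_xD_{\theta_0}(N_x)-\frac{I}{\kappa_0},\\
D_\theta(R)&\leq\sum_x\tilde\lambda_xD_\theta(N_x)+\frac{I}{|\kappa(\theta)|}\qquad\text{if }\kappa(\theta)<0.
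\end{align}
The first line follows from the definition of $\tilde\lambda$. The second follows from Jensen's inequality in the form $\log\sum_x\lambda_xe^{c_x}\geq\sum_x\tilde\lambda_xc_x-I$.

By \eqref{eq:admissible}, $\nu'$ gives no mass to $\{\kappa=0\}$, and the coefficient of $I$ is non-positive after we integrate against $\nu$. Hence $D_\nu(R)\leq\sum_x\tilde\lambda_xD_\nu(N_x)\leq D_\nu(N)$.
\end{proof}

\subsection{A random choice of inputs}

We now show that there are no further obstructions. One input distribution will serve all parameters in $\Theta_-$. The other parameters are served by input distributions that are used with exponentially small probability. Condition \eqref{eq:admissible} is dual to the requirement that these rare choices do no harm on $\Theta_-$.

\begin{proposition}\label{pro:design}
Let $N$ be a box and $Q$ an experiment in $S$, with $D_\nu(N)>D_\nu(Q)$ for all $\nu\in\A$. Then there are $n\in\N$ and a mixture $R$ of experiments of the form $N_{x_1}\boxtimes\cdots\boxtimes N_{x_n}$ such that
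\begin{equation}
D_\theta(R)>nD_\theta(Q)\qquad\forall\theta\in\Theta.
\end{equation}
\end{proposition}

\begin{proof}
For a probability vector $\lambda$ on $X$ put
\begin{equation}
h_\lambda(\theta):=\sum_x\lambda_xD_\theta(N_x)-D_\theta(Q).
\end{equation}
Choose $B$ with $|h_\lambda(\theta)|\leq B$ for all $\lambda$ and $\theta$. The hypothesis says that $\max_\lambda\int h_\lambda\,d\nu>0$ for every admissible $\nu$. We use twice the minimax theorem for continuous bi-affine functions on compact convex sets \cite{Sion}.

{\it Step 1: the main input distribution.} Apply the minimax theorem to $\lambda$ and the probability measures on $\Theta_-$. It gives $\lambda_0$ and $\varepsilon>0$ such that $h_{\lambda_0}>\varepsilon$ on $\Theta_-$. By continuity we may take $\lambda_0$ rational. The set
\begin{equation}
K:=\{\theta\in\Theta\,|\,h_{\lambda_0}(\theta)\leq\varepsilon\}
\end{equation}
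is a compact, possibly empty, subset of $\{\kappa>0\}$.

{\it Step 2: the rare input distributions.} We claim that for every $\theta_0\in K$ there are a rational $\lambda$ and a number $c>0$ such that
\begin{equation}\label{eq:rare}
h_\lambda(\theta_0)>\frac{c}{\kappa(\theta_0)},\qquad\max_{\Theta_-}\big(-|\kappa|h_\lambda\big)<c.
\end{equation}
Write $\kappa_0=\kappa(\theta_0)$. If $\kappa_0=\infty$, use that $\delta_{\theta_0}$ is admissible to find $\lambda$ with $h_\lambda(\theta_0)>0$. Any $c>B$ then works, since $|\kappa|\leq1$ on $\Theta_-$.

If $\kappa_0<\infty$, then $\kappa_0\delta_{\theta_0}+|\kappa|\mu$ is admissible for every measure $\mu\geq0$ on $\Theta_-$ of mass at most $1$. The minimax theorem, applied to $\lambda$ and $\mu$, gives $\lambda$ with
\begin{equation}
\kappa_0h_\lambda(\theta_0)>\max_\mu\int-|\kappa|h_\lambda\,d\mu=\max\Big\{0,\ \max_{\Theta_-}\big(-|\kappa|h_\lambda\big)\Big\}.
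\end{equation}
Take $c$ strictly between the two sides. In both cases the inequalities are strict, so $\lambda$ can be made rational.

The first condition in \eqref{eq:rare} is open in $\theta_0\in K$. By compactness there are finitely many pairs $(\lambda_j,c_j)$, $j=1,\ldots,J$, and $\eta>0$ with the following two properties:
\begin{align}
&\text{every }\theta\in K\text{ satisfies }h_{\lambda_j}(\theta)>c_j/\kappa(\theta)\text{ for some }j\geq1,\label{eq:cover}\\
&-|\kappa|h_{\lambda_j}\leq c_j-\eta\ \text{ on }\Theta_-\text{ for all }j\geq1.\label{eq:harmless}
\end{align}

{\it Step 3: the mixture.} Let $n$ be a large common multiple of the denominators of $\lambda_0,\ldots,\lambda_J$. Let $R_j$ be the product that contains $n(\lambda_j)_x$ factors $N_x$ for each $x$. Put
\begin{equation}
w_j=e^{-nc_j}\quad(j\geq1),\qquad w_0=1-\sum_{j\geq1}w_j,\qquad R=\bigboxplus_{j=0}^Jw_jR_j.
\end{equation}
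Note that $w_0\to1$ as $n\to\infty$. Fix $\theta$, and abbreviate $\kappa=\kappa(\theta)$ and $h_j=h_{\lambda_j}(\theta)$. By \eqref{eq:mixing},
\begin{equation}\label{eq:goal}
D_\theta(R)-nD_\theta(Q)=E_\kappa\big(w;(nh_j)_j\big).
\end{equation}
We show that this is positive once $n$ exceeds a bound that does not depend on $\theta$.

If $\theta\in K$, take $j$ from \eqref{eq:cover}. Keeping only this term, we see that \eqref{eq:goal} is at least $n(h_j-c_j/\kappa)>0$.

If $\theta\notin K$ and $\kappa\geq0$, then \eqref{eq:goal} is at least the weighted arithmetic mean. That mean is at least $n(w_0\varepsilon-(1-w_0)B)$, which is positive for large $n$.

If $\kappa<0$, put $s=n|\kappa|>0$. We have to show that
\begin{equation}\label{eq:negative}
\sum_{j=0}^Jw_j\big(e^{-sh_j}-1\big)<0.
\end{equation}
For $y\geq0$ we have $\frac12\min\{1,y\}\leq1-e^{-y}\leq\min\{1,y\}$. So the term $j=0$ is at most $-\frac12w_0\min\{1,s\varepsilon\}$. A term with $j\geq1$ is non-positive if $h_j\geq0$. If $h_j<0$, then \eqref{eq:harmless} and $\varepsilon\leq B$ bound it by
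\begin{equation}
e^{-nc_j}e^{-sh_j}\min\{1,sB\}\leq e^{-n\eta}\,\frac B\varepsilon\,\min\{1,s\varepsilon\}.
\end{equation}
Thus \eqref{eq:negative} holds as soon as $Je^{-n\eta}B/\varepsilon<w_0/2$.
\end{proof}

\subsection{Results: parallel simulation}

\begin{theorem}\label{thm:par}
Let $N$ and $M$ be boxes in $S$, and let $r>0$. If
\begin{equation}\label{eq:parcond}
D_\nu(N)>rD_\nu(M)\qquad\forall\nu\in\A,
\end{equation}
then $N^{\otimes n}\succeq M^{\otimes\lfloor rn\rfloor}$ for all sufficiently large $n$. Conversely, $N^{\otimes n}\succeq M^{\otimes m}$ implies $nD_\nu(N)\geq mD_\nu(M)$ for all $\nu\in\A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:compact}, there are $a,b\in\N$ with $b/a>r$ and $aD_\nu(N)>bD_\nu(M)$ on $\A$. Fix $x'$, and apply Proposition \ref{pro:design} to the box $N^{\otimes a}$ and the experiment $M_{x'}^{\boxtimes b}$. We obtain $n_0$ and an experiment $R\in S$ with $N^{\otimes an_0}\succeq R$ and
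\begin{equation}
D_\theta(R)>D_\theta\big(M_{x'}^{\boxtimes bn_0}\big)\qquad\forall\theta\in\Theta.
\end{equation}
By Theorem \ref{thm:states}, $N^{\otimes a\ell}\succeq M_{x'}^{\boxtimes b\ell}$ for all sufficiently large multiples $\ell$ of $n_0$. As $X'$ is finite, one $\ell$ works for all $x'$. Lemma \ref{lem:buffer} now gives the claim, as in the proof of Theorem \ref{thm:seq}. The converse follows from Proposition \ref{pro:monotone} and additivity.
\end{proof}

\begin{remark}
For $r=1$, condition \eqref{eq:parcond} also gives a catalytic conversion, by a variant of the construction in \cite{Duan}. Suppose that $N^{\otimes n}\succeq M^{\otimes n}$. Let $C$ be the box that offers all inputs of the boxes $N^{\otimes j}\otimes M^{\otimes(n-1-j)}$, $0\leq j<n$. Up to relabelling, $C\otimes N$ offers the boxes $N^{\otimes j}\otimes M^{\otimes(n-j)}$ with $1\leq j\leq n$, and $C\otimes M$ offers those with $0\leq j<n$. Hence $C\otimes N\succeq C\otimes M$.
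\end{remark}

\section{Some applications}\label{sec:app}

\subsection{Optimal rates}

\begin{corollary}\label{cor:rates}
Let $N$ and $M$ be boxes in $S$, with $D_\theta(N)>0$ for all $\theta$. Then
\begin{equation}\label{eq:rates}
\rs(N\to M)=\min_{\theta\in\Theta}\frac{D_\theta(N)}{D_\theta(M)},\qquad
\rp(N\to M)=\min_{\nu\in\A}\frac{D_\nu(N)}{D_\nu(M)}.
\end{equation}
Moreover, $\rp\leq\rs\leq|X|\,\rp$.
\end{corollary}

\begin{proof}
A maximum of $|X|$ numbers is at least their average. Since the divergences are non-negative, this gives
\begin{equation}\label{eq:average}
D_\nu(N)\geq\frac1{|X|}\int D_\theta(N)\,d\nu(\theta)>0.
\end{equation}
Both quotients in \eqref{eq:rates} are therefore continuous maps from compact spaces to $(0,\infty]$. Theorems \ref{thm:seq} and \ref{thm:par} show that every $r$ below the respective minimum is achievable and that no larger $r$ is. We have $\rp\leq\rs$ because point masses are admissible. The last inequality follows from \eqref{eq:average} and $D_\nu(M)\leq\int D_\theta(M)\,d\nu$.
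\end{proof}

For $S=\Seq$, the assumption on $N$ says that the channels $N^{(1)},\ldots,N^{(d)}$ are pairwise distinct. For $d=2$ the support classes of \cite{VTH} allow us to remove all assumptions.

\begin{corollary}\label{cor:pairs}
Formula \eqref{eq:main} holds for all pairs of classical channels $N$ and $M$. The parallel rate is either given by \eqref{eq:rates} for a suitable class, or it equals the sequential rate and is $0$ or $\infty$.
\end{corollary}

\begin{proof}
Suppose that some $N_x$ has columns with disjoint supports. Then one call reveals the hypothesis, and both rates are infinite. So are all numerators in \eqref{eq:main}. Suppose next that $N^{(1)}=N^{(2)}$. Then both rates and the right side of \eqref{eq:main} are $\infty$ if $M^{(1)}=M^{(2)}$, and $0$ otherwise.

In all other cases, let $S$ be the smallest class that contains all $N_x$ among $S^2_{\rm eq}$, $S^2_{\rm d.c.}$, the mirror image of $S^2_{\rm d.c.}$, and $S^2_{\rm m.r.}$. By exchanging the hypotheses we may disregard the mirror image.

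If some $M_{x'}$ is not in $S$, then both rates vanish by Lemma \ref{lem:rules}. In this case one of the quotients in \eqref{eq:main}, with $\alpha=1/2$ or $\alpha=\infty$, has a finite numerator and an infinite denominator.

Now let $M$ be in $S$. We check that $D_\theta(N)>0$ for all $\theta$, and that \eqref{eq:rates} agrees with \eqref{eq:main}.
\begin{itemize}
\item If $S=S^2_{\rm eq}$, then some $N_x$ has distinct columns, so all its divergences are positive. The two formulas involve the same quotients.
\item If $S=S^2_{\rm d.c.}$, then some $N_x=(p,q)$ has $\supp p\subsetneq\supp q$. Hence $D_\alpha(p\|q)\geq D_0(p\|q)>0$. The second quotient in \eqref{eq:main} is infinite for $\alpha\geq1$. For $\alpha<1$ it equals the first quotient at order $1-\alpha$, by \eqref{eq:skew}. The order $0$ is covered by continuity.
\item If $S=S^2_{\rm m.r.}$, then the divergences \eqref{eq:H} are
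\begin{equation}\label{eq:Hs}
H_s(p,q):=-\log\sum_{i\in\supp p\,\cap\,\supp q}p_i^sq_i^{1-s},\qquad s\in[0,1].
\end{equation}
These are non-negative and concave in $s$. By minimality of $S$, one input has $H_0>0$ and one has $H_1>0$, so $H_s(N)>0$ for all $s$. Both quotients in \eqref{eq:main} are infinite for $\alpha\geq1$. The others are the quotients of the $H_s$ with $0<s<1$, and the endpoints are covered by continuity.\qedhere
\end{itemize}
\end{proof}

\subsection{The advantage of adaptivity}

The factor $|X|$ in Corollary \ref{cor:rates} is optimal up to a constant. In the following example, about $3m$ adaptive calls suffice to simulate $m$ calls to {\it every} input, however many inputs there are.

\begin{proposition}\label{pro:gap}
For every $J\in\N$ there is a pair $N$ of channels with $J$ inputs, two outputs and strictly positive transition probabilities such that, for $W=N_1\boxtimes\cdots\boxtimes N_J$,
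\begin{equation}
\rs(N\to W)\geq\frac13,\qquad\rp(N\to W)\leq\frac2J.
\end{equation}
\end{proposition}

\begin{proof}
For $L>0$ and $j\in[J]$, let $N_j=(p_j,q_j)$ with
\begin{equation}
p_j=\big(1-e^{-L4^{-j}},\ e^{-L4^{-j}}\big),\qquad q_j=\big(e^{-L4^{j}},\ 1-e^{-L4^{j}}\big).
\end{equation}
Put $\tau=\alpha/(1-\alpha)$ for $1/2\leq\alpha<1$, and $\tau=\infty$ for $\alpha\geq1$. As $L\to\infty$, the definition of $D_\alpha$ gives
\begin{equation}\label{eq:limits}
\frac1LD_\alpha(p_j\|q_j)\to\min\{4^j,\tau4^{-j}\},\qquad\frac1LD_\alpha(q_j\|p_j)\to4^{-j}.
\end{equation}
The functions on the left are monotone in $\alpha$, and the limits are continuous and positive on $[1/2,\infty]$. The convergence is therefore uniform.

As a sequence in $j$, each limit in \eqref{eq:limits} consists of at most two geometric progressions, with ratios $4$ and $1/4$. Its sum is thus at most $8/3$ times its maximum. By \eqref{eq:rates}, $\liminf_{L\to\infty}\rs\geq3/8$.

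Now let $\nu$ give weight $4^{-i}$ to the divergence $D_\alpha(p\|q)$ with $\tau=16^i$, for $i\in[J]$. These orders are below $1$, so $\nu$ is admissible. By \eqref{eq:limits},
\begin{equation}
\frac1LD_\nu(N_j)\to\sum_{i=1}^J4^{-|i-j|}\in[1,5/3].
\end{equation}
Since $D_\nu(W)=\sum_jD_\nu(N_j)$, we get $\limsup_{L\to\infty}\rp\leq5/(3J)$. Any sufficiently large $L$ has the required properties.
\end{proof}

\subsection{All additive channel divergences}

We call a function $\DD$ on boxes {\it additive} if $\DD(N\otimes M)=\DD(N)+\DD(M)$. We call it {\it monotone} if $N\succeq M$ implies $\DD(N)\geq\DD(M)$. Apart from normalization, these are the axioms of \cite{Gour}. We call $\DD$ {\it sequentially monotone} if $n\DD(N)\geq m\DD(M)$ whenever $n$ calls to $N$ simulate $m$ uses of $M$ sequentially. The passage from a large-sample theorem to an integral representation follows the argument of \cite{MPST}, which is also used in \cite{Haapasalo,RHT}.

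\begin{theorem}\label{thm:all}
Let $\DD$ be a real-valued function on the boxes in $S$.
\begin{enumerate}[(a)]
\item $\DD$ is additive and monotone if and only if there is a finite positive Borel measure $\omega$ on $\A$ such that, for all $N$,
\begin{equation}\label{eq:barycentre}
\DD(N)=\int_\A\Big(\max_{x\in X}\int_\Theta D_\theta(N_x)\,d\nu(\theta)\Big)\,d\omega(\nu).
\end{equation}
\item $\DD$ is additive and sequentially monotone if and only if there is a finite positive Borel measure $\omega$ on $\Theta$ such that $\DD(N)=\int_\Theta D_\theta(N)\,d\omega(\theta)$ for all $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a). Proposition \ref{pro:monotone} shows that \eqref{eq:barycentre} is monotone, and it is clearly additive.

Conversely, let $\DD$ be additive and monotone. Write $\hat N\in C(\A)$ for the function $\nu\mapsto D_\nu(N)$. Fix a power universal experiment $U$, so that $\hat U$ is strictly positive. Suppose that $\hat N\geq\hat M$. For every $j\in\N$, Theorem \ref{thm:par} with $r=1$ applies to $N^{\otimes j}\otimes U$ and $M^{\otimes j}$. Additivity and monotonicity give $j\DD(N)+\DD(U)\geq j\DD(M)$. Letting $j\to\infty$, we find
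\begin{equation}\label{eq:order}
\hat N\geq\hat M\quad\Longrightarrow\quad\DD(N)\geq\DD(M).
\end{equation}

The functions $(\hat N-\hat M)/n$ with $n\in\N$ form a $\Q$-linear subspace $V$ of $C(\A)$. By \eqref{eq:order} and additivity,
\begin{equation}
\Lambda\Big(\frac{\hat N-\hat M}{n}\Big):=\frac{\DD(N)-\DD(M)}{n}
\end{equation}
is a well-defined, positive, $\Q$-linear functional on $V$. Since $V$ contains the strictly positive function $\hat U$, this functional is continuous. It extends to a linear functional on the closure of $V$, which is a real subspace. The extension is positive, as one sees by adding small rational multiples of $\hat U$ to an approximating sequence. The M.~Riesz extension theorem extends it further to a positive functional on $C(\A)$. By Lemma \ref{lem:compact} and the Riesz representation theorem, this functional is integration against a measure $\omega$. This gives \eqref{eq:barycentre}.

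The proof of (b) is the same, with $\Theta$ in place of $\A$ and Theorem \ref{thm:seq} in place of Theorem \ref{thm:par} and Proposition \ref{pro:monotone}.
\end{proof}

\subsection{Uniqueness of the R\'enyi channel divergences}

\begin{theorem}\label{thm:unique}
Let $\alpha\in[0,\infty]$. Let $\DD$ be an additive and monotone function on all pairs of classical channels, with values in $[0,\infty]$. If $\DD$ agrees with $D_\alpha$ on pairs of probability vectors, then
\begin{equation}\label{eq:unique}
\DD(N)=\max_{x\in X}D_\alpha\big(N^{(1)}(\cdot|x)\big\|N^{(2)}(\cdot|x)\big)
\end{equation}
for every pair $N$.
\end{theorem}

\begin{proof}
Let $W$ be the product of all $N_x$. Then $W\succeq N\succeq N_x$ for every $x$. The second relation proves \eqref{eq:unique} when its right side is infinite. The remaining boxes are those in $S$, where $S=S^2_{\rm m.r.}$ if $\alpha<1$ and $S=S^2_{\rm d.c.}$ if $\alpha\geq1$. The first relation shows that $\DD$ is finite on these boxes, so it has the form \eqref{eq:barycentre} there. The measure $\rho:=\int\nu\,d\omega(\nu)$ on $\Theta$ satisfies
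\begin{equation}\label{eq:rho}
\int_\Theta D_\theta(P)\,d\rho(\theta)=D_\alpha(p\|q)\qquad\text{for all experiments }P=(p,q)\in S.
\end{equation}
It suffices to show that $\rho$ is concentrated at the parameter of order $\alpha$. Indeed, $\omega$-almost every $\nu$ is then the point mass at this parameter. So $\DD$ is a multiple of the right side of \eqref{eq:unique}, and \eqref{eq:rho} shows that the factor is $1$.

{\it The case $\alpha<1$.} Here $\Theta=[0,1]$, the divergences are the $H_s$ of \eqref{eq:Hs}, and $H_\alpha=(1-\alpha)D_\alpha$. For $a,b\geq0$, let $V_{a,b}$ be the experiment with rows
\begin{equation}\label{eq:V}
(e^{-a},e^{-b}),\qquad(1-e^{-a},0),\qquad(0,1-e^{-b}).
\end{equation}
Then $H_s(V_{a,b})=sa+(1-s)b$. By \eqref{eq:rho}, $(1-\alpha)\rho$ is a probability measure with mean $\alpha$. If $P$ has distinct, strictly positive columns, then $s\mapsto H_s(P)$ is strictly concave. For such $P$, \eqref{eq:rho} is an equality in Jensen's inequality. Hence $\rho$ is concentrated at $\alpha$.

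{\it The case $\alpha\geq1$.} Here $\Theta=[0,\infty]$ consists of the R\'enyi orders $s$. For $t>0$ we have $V_{0,t}\in S$ and $D_s(V_{0,t})=t$ for all $s$. So $\rho$ is a probability measure. For $0<w<1$ put $P_{w,t}=wV_{0,t}\boxplus(1-w)1$. By \eqref{eq:mixing},
\begin{equation}
D_s(P_{w,t})=\frac1{s-1}\log\big(1-w+we^{(s-1)t}\big),
\end{equation}
with the values $wt$ at $s=1$ and $t$ at $s=\infty$. This is less than $t$ for every finite $s$, which settles the case $\alpha=\infty$.

Let $\alpha<\infty$. As $w\downarrow0$, the quotient $D_s(P_{w,t})/w$ tends to $\int_0^te^{(s-1)v}\,dv$, read as $\infty$ for $s=\infty$. For $s\geq1$ the convergence is monotone, by concavity in $w$. For $s<1$ the quotient lies in $[0,t]$. We may therefore divide \eqref{eq:rho} by $w$ and pass to the limit. This gives $\rho(\{\infty\})=0$ and
\begin{equation}
\int_0^t\!\int e^{(s-1)v}\,d\rho(s)\,dv=\int_0^te^{(\alpha-1)v}\,dv\qquad\forall t>0.
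\end{equation}
Thus $\int e^{(s-\alpha)v}\,d\rho(s)=1$ for almost every $v>0$. Choose $v$ such that this holds at both $v$ and $2v$. Then $e^{(s-\alpha)v}$ has mean $1$ and variance $0$ under $\rho$, so $\rho=\delta_\alpha$.
\end{proof}

\begin{remark}
For $0<\alpha<1$, additivity under tensor powers alone does not give uniqueness. Consider the regularized maximal extension \cite{Gour},
\begin{equation}
\overline D{}^{\,\rm reg}_\alpha(N)=\lim_{n\to\infty}\frac1n\inf\big\{D_\alpha(p\|q)\,\big|\,(p,q)\succeq N^{\otimes n}\big\}.
\end{equation}
It is monotone, is additive under tensor powers, and extends $D_\alpha$. Let $N$ offer the two experiments $V_{1/\alpha,0}$ and $V_{0,1/(1-\alpha)}$ from \eqref{eq:V}, so that $H_\alpha(N)=1$. Suppose that $P\succeq N^{\otimes n}$ has finite divergence. Then $H_1(P)\geq n/\alpha$ and $H_0(P)\geq n/(1-\alpha)$, and concavity in $s$ gives $H_\alpha(P)\geq2n$. Hence $\overline D{}^{\,\rm reg}_\alpha(N)$ is at least twice the right side of \eqref{eq:unique}. By Theorem \ref{thm:unique}, this extension is not additive.
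\end{remark}

\section{Conclusion and outlook}

We have found the exact conversion rates between all pairs of classical channels, and between longer tuples under the support conditions of \cite{FFHT,VTH}. With adaptivity, the R\'enyi channel divergences form a complete set of monotones. Without it, the complete set is indexed by the admissible measures. The same two families generate all additive divergences with the corresponding monotonicity property.

Some questions remain. Our proofs give no bound on the block length, and the proof of Theorem \ref{thm:seq} does not exhibit the simulator. An explicit rule that chooses the next input from the current likelihood ratios would be of interest.

We have also not treated quantum channels. There the input can be entangled with a memory, so a call to the channel is no longer a choice from a list of experiments. A semiring for that problem would need a relation between $PZ$ and the output of the channel for every tuple $P$ of input states, in place of the pairs $(Z,N_x)$ in \eqref{eq:basic}. We leave this for future work.

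\end{document}
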